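\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}\,}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\begin{document}

\begin{center}
{\Large Neutrino Mixing from Discrete Symmetries\\ beyond the Tri-bimaximal Limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A4 models give tri-bimaximal mixing independently of the values of their couplings. We determine how far this result can be extended. First we list, for all finite groups, the columns without zeros that residual symmetries can fix when they distinguish three generations in one sector and single out one in the other. They form one series and 18 isolated cases. The list leaves a gap $0.283<\sin^2\theta_{12}<0.318$, which contains the latest JUNO value. No finite group can fix a row or a column of the CKM matrix through residual symmetries. We then show that a mixing matrix can be obtained from an isolated supersymmetric vacuum, independently of the couplings, if and only if its moduli are algebraic numbers. A4 with abelian factors is always sufficient, for leptons and quarks together. An explicit model fixes the three lepton angles and the Dirac phase, each inside its present $1\sigma$ range.
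\end{abstract}

\section{Introduction}

The lepton mixing angles are now measured at the level of a few percent. Table~\ref{data} collects the values used in this paper. The solar angle is the JUNO result from 207.2 days of data \cite{juno,KK}. The other entries come from the NuFIT 6.1 analysis for normal ordering \cite{nufit}. At $3\sigma$, and for either ordering, the data lie inside the ranges
\be\label{ranges}
0.020\le\sin^2\theta_{13}\le0.025,\qquad 0.40\le\sin^2\theta_{23}\le0.60 .
\ee

\begin{table}[h]
\centering
\caption{Mixing parameters with $1\sigma$ errors \cite{juno,KK,nufit}.}\label{data}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
$\sin^2\theta_{12}$&$\sin^2\theta_{13}$&$\sin^2\theta_{23}$&$\delta$\\
\hline
$0.3036\pm0.0064$&$0.02248^{+0.00055}_{-0.00059}$&$0.470^{+0.017}_{-0.014}$&$(212^{+26}_{-36})^\circ$\\
\hline
\end{tabular}
\end{table}

In 2007 the tri-bimaximal matrix \cite{hps} agreed with the data within $1\sigma$. The central result presented in Altarelli's lectures \cite{alt}, based on refs.~\cite{ma,af}, is that this matrix follows from a supersymmetric (SUSY) A4 model with no adjustment of couplings. In that model the corrections are linear in $\epsilon$, the ratio of the flavon vacuum expectation values (VEVs) to the cut-off $\Lambda$, and the quark mixing matrix stays too close to the identity. The measurement of $\theta_{13}$ has since excluded the leading order prediction. The weaker patterns TM$_1$ and TM$_2$, which keep only its first or its second column, are now $2.2\sigma$ and $5.8\sigma$ away from the solar angle \cite{KK}.

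One may hope that a larger group would do better. In sections 4 and 5 we show that no finite group does, as long as a column is fixed by residual symmetries. In sections 6--8 we give up residual symmetries but keep the independence of the couplings, and we find exactly which mixing matrices can then be obtained. All of them are reached with A4, with corrections of order $\epsilon^2$. Section 9 contains an explicit model and section 10 extends both results to quarks.

\section{Basic Formulae for Residual Symmetries}

We use the standard parametrization of the mixing matrix $U$, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. For diagonal charged leptons $m_\nu=U^*{\rm diag}(m_i)U^\dagger$. We set $\omega=e^{2\pi i/3}$.

Let a finite group $G$ act on the three lepton doublets by unitary matrices, not necessarily irreducibly. Let $G_e$ and $G_\nu$ be the subgroups preserved by the two mass matrices \cite{lam}. The masses are distinct, so each subgroup is diagonal in the corresponding mass basis. Overall phases do not affect eigenvectors. We therefore replace $G$ by the finite group of all SU(3) matrices proportional to its elements.

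We call a \emph{frame} an orthonormal basis $e_\alpha$ which is the only common eigenbasis of an abelian subgroup. We call an \emph{axis} a unit vector $u$ belonging to the eigenvalue $a$ of an element with spectrum $(a,b,b)$, $a\ne b$. The order of the axis is the order of $a/b$. If $G_e$ has a frame and $G_\nu$ has an axis, the squared moduli in one column of $U$ are
\be\label{p}
p_\alpha=|e_\alpha^\dagger u|^2 .
\ee
With the two sectors interchanged, eq.~(\ref{p}) gives a row.

A non-scalar abelian group without a frame always has an axis. For Majorana neutrinos every non-scalar $G_\nu$ has an axis, even if one mass vanishes. Indeed its elements are of the form ${\rm diag}(e^{i\alpha},\pm1,\pm1)$, and if such a matrix is not scalar, it or its square has spectrum $(a,b,b)$.

We shall use one more fact. A group with a frame contains either an element $T$ with three distinct eigenvalues or the three involutions $2e_\alpha e_\alpha^\dagger-1$. If there is no such $T$, the group contains, up to phases and ordering, ${\rm diag}(a,1,1)$ and ${\rm diag}(1,b,1)$ with $a,b\ne1$. Their product and their ratio must both be degenerate, so $a=b=-1$.

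\section{Models with Fixed Mixing}

Earlier work falls into three classes (see \cite{KL} for a review).
\begin{itemize}
\item[a)] Residual symmetries fix the whole matrix. For three massive Majorana neutrinos Fonseca and Grimus solved this case for all finite groups \cite{FG}. Yao and Ding treated Dirac neutrinos and quarks \cite{YD}. The only lepton patterns they found viable are of the TM$_2$ type.

\item[b)] Residual symmetries fix one column or one row. Here the literature consists of computer scans up to a maximal group order \cite{lam,LL,scans} and of studies of particular groups or series \cite{HS,groups,JP}. The recent comparison with JUNO in ref.~\cite{DGKP} uses groups of order below 512 and the finite modular groups of level at most 16. Many of the columns found below occur in these papers. What we add is a list which is proved complete, with no bound on the order. Our monomial case is essentially the computation of Joshipura and Patel \cite{JP}, and the use of the trace of a product of residual generators follows Hernandez and Smirnov \cite{HS}.

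\item[c)] The mixing is fixed by the directions of the flavons. Orthogonal columns in the Dirac matrix make $U$ independent of the masses, a mechanism called form dominance \cite{CK}. King and collaborators obtained particular directions from chains of F-term orthogonality conditions, and fixed the sizes of the VEVs with neutral driving fields \cite{AKLS,csd}. We use all of these ideas. In the realistic models of this kind, and in their modular versions \cite{SLDK}, the angles depend on continuous parameters. Krishnan fixed the whole matrix by means of an auxiliary group \cite{kri} (see also \cite{barger}). His result is of the TM$_1$ type, with $s_{12}^2=0.3181$, $s_{13}^2=0.02233$, $s_{23}^2=1/2$ and $\delta=270^\circ$.
\end{itemize}

\section{The Columns Allowed by a Finite Group}

We define $\gamma=(1+\sqrt5)/2$, $\gamma'=(1-\sqrt5)/2$ and $\lambda=(-1+i\sqrt7)/2$.

\medskip\noindent
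{\bf Result 1.} \emph{For any finite group, a triple (\ref{p}) with no vanishing entry is, up to ordering, either}
\be\label{series}
p_k=\frac13\left[1+\cos\left(\vartheta+\frac{2\pi k}{3}\right)\right],\qquad \vartheta/\pi\ \text{rational},
\ee
\emph{or one of the 18 triples of Table~\ref{cols}. All of these occur. Cases 16--18 require an axis of order 3.}
\medskip

\begin{table}[t]
\centering
\caption{The isolated columns. Where a pair $(n,t)$ is shown, the exact values are given by eq.~(\ref{trace}) with $\theta=2\pi/n$.}\label{cols}
\medskip
\begin{tabular}{|r|l|l|ccc|}
\hline
&group&exact form&\multicolumn{3}{c|}{$p_\alpha$}\\
\hline
1&A4&$1/3,\ 1/3,\ 1/3$&0.3333&0.3333&0.3333\\
2&S4&$1/2,\ 1/4,\ 1/4$&0.5000&0.2500&0.2500\\
3&A5&$\gamma^2/4,\ 1/4,\ \gamma'^2/4$&0.6545&0.2500&0.0955\\
4&A5&$(3,\gamma)$&0.8727&0.0637&0.0637\\
5&A5&$(3,\gamma')$&0.1273&0.4363&0.4363\\
6&A5&$(5,0)$&0.7236&0.1382&0.1382\\
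7&A5&$(5,\gamma')$&0.2764&0.3618&0.3618\\
8&Klein&$(3,\lambda)$&0.1667&0.7985&0.0348\\
9&Klein&$(4,\lambda)$&0.2500&0.7057&0.0443\\
10&Klein&$\frac12-\frac{1}{\sqrt7}\sin\frac{2\pi k}{7}$, $k=1,2,4$&0.2045&0.1315&0.6640\\
11&Hessian&$1/4,\ (3\pm\sqrt3)/8$&0.2500&0.5915&0.1585\\
12&Valentiner&$(4,\gamma\omega)$&0.0955&0.8026&0.1019\\
13&Valentiner&$(4,\gamma'\omega)$&0.6545&0.3066&0.0389\\
14&Valentiner&$(5,\omega)$&0.3618&0.5467&0.0915\\
15&Valentiner&$(5,\gamma\omega)$&0.1382&0.7992&0.0626\\
\hline
16&Hessian&$1/2,\ 1/3,\ 1/6$&0.5000&0.3333&0.1667\\
17&Hessian&$\frac19(1+2\cos\frac{2\pi k}{9})^2$, $k=1,2,4$&0.7124&0.2017&0.0859\\
18&Hessian&$1/2,\ (3\pm\sqrt3)/12$&0.5000&0.3943&0.1057\\
\hline
\end{tabular}
\end{table}

The proof starts from Blichfeldt's classification \cite{MBD}. In a suitable orthonormal basis a finite subgroup of SU(3) is reducible, or monomial with roots of unity as non-zero entries, or contained in one of three groups. These are the Hessian, Klein and Valentiner groups, of order 216, 168 and 360 modulo scalars. Enlarging a group only adds frames and axes, so there are four cases to consider.

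\medskip\noindent
a) \emph{Reducible groups.} There is a common eigenvector of all of $G$. It is one of the $e_\alpha$, and it is parallel or orthogonal to $u$. In both cases some $p_\alpha$ vanishes.

\medskip\noindent
b) \emph{Monomial groups.} An abelian subgroup permutes the coordinates through the trivial group, $Z_2$ or $Z_3$. Up to the order of the coordinates, its frame is accordingly
\be\label{types}
\begin{array}{ll}
{\rm I}:&\text{the coordinate basis},\\
{\rm II}:&(0,0,1),\quad(1,\pm\eta,0)/\sqrt2,\\
{\rm III}:&(1,\omega^k\eta,\omega^{2k}\eta')/\sqrt3,\quad k=0,1,2,
\end{array}
\ee
where $\eta$ and $\eta'$ are roots of unity. A matrix that permutes the coordinates cyclically has distinct eigenvalues, so every axis is a vector of type I or II. A coordinate axis gives a zero with frames I and II, and case 1 with frame III. An axis with two non-zero components gives a zero with frame I, a zero or case 2 with frame II, and eq.~(\ref{series}) with frame III.

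\medskip\noindent
c) \emph{The Hessian group.} We use the following facts, all modulo scalars \cite{MBD,hesse}. The group is $(Z_3\times Z_3)\rtimes SL(2,3)$ and has no $Z_2\times Z_2$ subgroup. It is generated by the group $B$ of monomial matrices with non-zero entries in $\{1,\omega,\omega^2\}$ and by
\be
F=\frac1{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega^2&\omega\\1&\omega&\omega^2\end{pmatrix}.
\ee
Every element is conjugate to $F$ or to an element of $B$. There are nine axes of order 2, the cyclic permutations of $(0,1,-\omega^k)/\sqrt2$. There are twelve of order 3, the coordinate vectors and $(1,\omega^j,\omega^k)/\sqrt3$, and there are no others. By section 2 it is enough to consider the frames of $T\in B$ and of $T=F$.

Let $T\in B$. The axes of order 2 and the coordinate axes belong to elements of $B$, so they are covered by b). Conjugation with a diagonal element of $B$ brings any other axis to $u=(1,1,1)/\sqrt3$. Frame I then gives case 1. Frame II has $\eta=\omega^k$ and gives the entries $1/3$ and $|1\pm\omega^k|^2/6$, that is, a zero or case 16. Frame III consists of the vectors $(1,z,\omega^jz^2)/\sqrt3$, where $z$ runs over the cube roots of a fixed power of $\omega$. Hence
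\be
p=|1+z+\omega^jz^2|^2/9 .
\ee
If $z^3=1$ we find $(1,0,0)$ or case 1. Otherwise $z$ is a primitive ninth root of unity and $\omega^j$ is $1$, $z^3$ or $z^{-3}$. Up to a phase the sum is then $1+z+z^{-1}$ or $1+z^4+z^{-4}$, and we find case 17.

Now let $T=F$. It has the eigenvector $(0,1,-1)/\sqrt2$ with eigenvalue $-i$, and the other eigenvalues are $\pm1$. With $w=u_2+u_3$, the three overlaps satisfy
\be
p_0=\frac{|u_2-u_3|^2}{2},\qquad
\sqrt3\,(p_+-p_-)=|u_1|^2+2\,\re(u_1^*w)-\frac{|w|^2}{2},
\ee
where the last expression is $\sqrt3\,\re u^\dagger Fu$. For an axis of order 2 either $p_0=1$, or $p_0=1/4$ and this expression is $\pm3/4$, which is case 11. For an axis of order 3 either $p_0=0$, or $p_0=1/2$ and the expression is $\pm1/2$, which is case 18.

\medskip\noindent
d) \emph{The Klein and Valentiner groups.} These are $PSL(2,7)$ and the triple cover of $A_6$. We read the spectra from their character tables \cite{atlas}. Up to a power of $\omega$, a non-scalar element has spectrum $(1,e^{i\theta},e^{-i\theta})$ and order $n\le5$, or it has order 7. Order 5 occurs only in the Valentiner group and order 7 only in the Klein group. Up to powers of $\omega$, the traces of non-scalar elements are
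\be\label{traces}
-1,\ 0,\ 1,\ \lambda,\ \lambda^*\quad\text{(Klein)},\qquad
-1,\ 0,\ 1,\ \gamma,\ \gamma'\quad\text{(Valentiner)}.
\ee
In the Klein case we can choose all elements in $PSL(2,7)$ itself, and then no power of $\omega$ appears.

All axes have order 2, so $S=2uu^\dagger-1$ is in the group. For two axes $\tr SS'=4|u^\dagger u'|^2-1$ is real, and therefore
\be\label{two}
|u^\dagger u'|^2\in\{0,\ 1,\ 1/4,\ 1/2,\ \gamma^2/4,\ \gamma'^2/4\}.
\ee
If the frame consists of three axes, the condition $\sum p_\alpha=1$ leaves cases 2 and 3.

Next let $T={\rm diag}(1,e^{i\theta},e^{-i\theta})$. Taking a power of $T$ we can assume $\theta=2\pi/n$ with $n=3,4,5$. From $t\equiv\tr ST=2u^\dagger Tu-\tr T$ we obtain
\be\label{trace}
p_1=\frac{1+\re t}{2-2\cos\theta},\qquad p_2-p_3=\frac{\im t}{2\sin\theta}.
\ee
The product $ST$ is not scalar, and $t\to t^*$ only exchanges $p_2$ and $p_3$. The values to examine are thus $t=-1,0,1,\gamma,\gamma',\pm\omega,\gamma\omega,\gamma'\omega,\lambda$.
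\begin{itemize}
\item For $n=3$ a factor $\omega$ in $t$ only permutes the $p_\alpha$. The value $t=-1$ gives a zero and $t=1$ gives eq.~(\ref{series}) with $\vartheta=0$. The values $0,\gamma,\gamma',\lambda$ give cases 1, 4, 5, 8.
\item For $n=4$ the vector $e_1$ is the axis of $T^2$, so $p_1$ obeys eq.~(\ref{two}). This excludes $t=\gamma,\gamma',-\omega$. The values $\pm1$ give a zero. The values $0,\lambda,\omega,\gamma\omega,\gamma'\omega$ give cases 2, 9, 11, 12, 13.
\item For $n=5$ the value $\lambda$ does not occur. The values $1,\gamma,-\omega,\gamma'\omega$ would make an entry negative, and $-1$ gives a zero. The values $0,\gamma',\omega,\gamma\omega$ give cases 6, 7, 14, 15.
\end{itemize}
Finally let $T$ have order 7. In its eigenbasis, Klein's involution has diagonal entries $-(2/\sqrt7)\sin(2\pi k/7)$, $k=1,2,4$ \cite{elkies}. Since $p_\alpha=(1+S_{\alpha\alpha})/2$, it gives case 10. The normalizer of $\langle T\rangle$ has order 21 and permutes the frame. The centralizer of an involution has order 8, so this normalizer acts freely, hence transitively, on the 21 involutions. They all give the same triple.

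\medskip
It remains to see that every case occurs. The series comes from the finite group generated by a cyclic permutation and by the involution with axis $(1,e^{i\vartheta},0)/\sqrt2$. Cases 1--7 are given by twofold axes in the rotation groups of the regular polyhedra. Cases 11 and 16--18 were exhibited in c), and case 10 in d).

In $PSL(2,7)$ take $S:z\to-1/z$ and $ST:z\to z+k$. For $k=1$ and $k=3$ the element $T$ has order 3 and 4, while $ST$ has order 7. This gives cases 8 and 9.

In $A_6$ take $S=(12)(35)$ and $T=(1234)(56)$, whose product has order 5. Consider two triplet representations related by $\sqrt5\to-\sqrt5$. By the analysis for $n=4$, the frame of $T$ gives case 12 in one and case 13 in the other. For the frame of $ST$, eq.~(\ref{trace}) applies with $t=\omega^{\pm1}$ and with $\theta=2\pi/5$ or $4\pi/5$. This gives cases 14 and 15 and completes the proof.

\section{A Gap in the Solar Angle}

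Result 1 has a direct experimental consequence. \emph{If a column of $U$ is fixed as in eq.~(\ref{p}) by any finite group, and eq.~(\ref{ranges}) holds, the solar angle cannot lie in the interval}
\be\label{gap}
\frac{5-\sqrt5}{10\,c_{13}^2}<s_{12}^2<1-\frac{2}{3c_{13}^2}.
\ee

Suppose that it does. Then $0.28<s_{12}^2<0.32$, no entry of $U$ vanishes, and
\be
\frac23<|U_{e1}|^2<0.7037,\qquad \frac{5-\sqrt5}{10}<|U_{e2}|^2<0.3134 .
\ee
The entries of the series are at most $2/3$, and Table~\ref{cols} has no entry in the first interval. So the fixed column is not the first.

For the second column we have $|U_{\mu2}|\ge c_{12}c_{23}-s_{12}s_{23}s_{13}>0.45$, and the same bound holds for $|U_{\tau2}|$. All its squared moduli therefore exceed $0.2$. The series always has an entry not larger than $1/6$. The only triple of Table~\ref{cols} with an entry in the second interval is case 13, which also contains $0.0389$.

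For the third column, $s_{13}^2$ is smaller than every entry of Table~\ref{cols}. The series satisfies $\sum p_k^2=1/2$, which would imply
\be
|\cos2\theta_{23}|=\frac{s_{13}\sqrt{2-3s_{13}^2}}{c_{13}^2}>0.2 ,
\ee
against eq.~(\ref{ranges}). This proves the statement.

The interval cannot be enlarged, since its ends are realized by case 7 and by TM$_1$. For the central value of $\theta_{13}$ it reads $0.2828<s_{12}^2<0.3180$. The JUNO value is $3.3\sigma$ above the lower end and $2.2\sigma$ below the upper end. Thus the tension of TM$_1$ cannot be reduced by any choice of finite group. If the central value persists as the error decreases, all these models will need sizeable corrections. The gap does not apply to a fixed $\mu$ or $\tau$ row.

\section{Applying A4 to a General Mixing Matrix}

The attractive feature of the model of refs.~\cite{alt,af} can be stated without reference to residual symmetries. Consider a SUSY model with a finite flavour group and a U(1)$_R$ symmetry. At leading order it has canonical kinetic terms and finitely many superpotential operators, with independent couplings. By a vacuum we mean a solution of the F-term equations of the flavons and driving fields, with the matter and Higgs scalars set to zero. We call a mixing matrix \emph{natural} if, in some such model and throughout an open set of couplings, there is an isolated vacuum with non-degenerate masses that gives its moduli exactly at leading order.

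\medskip\noindent
{\bf Result 2.} \emph{A unitary matrix $U$ is natural if and only if all the $|U_{\alpha i}|^2$ are algebraic numbers. Every such $U$, including its Dirac phase, is obtained with the flavour group ${\rm A4}\times Z_6^N\times Z_{12}$ for some $N$, with free masses and Majorana phases. The corrections to the mixing are $O(\epsilon^6)$ from the superpotential and $O(\epsilon^2)$ from the K\"ahler potential.}
\medskip

We first show that the condition is necessary. The representations of a finite group, and their invariant tensors, can be written with algebraic entries. Let $c\in\mathbb R^d$ be the real couplings. Let $Z$ be the set of pairs $(c,x)$ for which some isolated vacuum with non-degenerate masses has $|U_{\alpha i}|^2=x$. Let $X$ be the set of those $x$ for which $\{c:(c,x)\in Z\}$ contains an open set.

Both sets are defined by polynomial equations, inequalities and quantifiers with real algebraic coefficients. By the Tarski--Seidenberg theorem the quantifiers can be eliminated, with coefficients that remain algebraic \cite{BCR}. For each $c$ there are finitely many isolated vacua, so $\dim Z\le d$. If $X$ contained an interval we would have $\dim Z=d+1$. Hence $X$ is a finite set of roots of polynomials with algebraic coefficients, as claimed.

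We now construct the model. If the moduli are algebraic, so are $s_{ij}$, $c_{ij}$ and $e^{i\delta}$, and we can take $U$ with algebraic entries. We use the A4 basis in which the generator of order 3 is ${\rm diag}(1,\omega,\omega^2)$ \cite{af}. The singlets $1,1',1''$ in the product of two triplets are $(ab)_k=a\cdot P_kb$ with $k=0,1,2$, where
\be
P_0b=(b_1,b_3,b_2),\qquad P_1b=(b_2,b_1,b_3),\qquad P_2b=(b_3,b_2,b_1).
\ee

There are $N$ triplet flavons $\Phi_b$, among them $\varphi,\rho_1,\rho_2,\rho_3$. Each has unit charge under its own $Z_6$ and is neutral under the other abelian factors. We add three singlet flavons $\sigma_i$ and three right-handed neutrinos $\nu_i^c$. The assignments are given in the following table, where all charges not shown vanish.
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|c|c|}
\hline
Field&$l$&$e^c_0,e^c_1,e^c_2$&$\nu^c_i$&$h_{u,d}$&$\varphi$&$\rho_i$&$\sigma_i$\\
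\hline
A4&3&$1,1'',1'$&1&1&3&3&1\\
$Z_6$ of $\varphi$&0&$-1$&0&0&1&0&0\\
$Z_6$ of $\rho_i$&0&0&$-1$&0&0&1&2\\
$Z_{12}$&1&$-1$&$-1$&0&0&0&2\\
U(1)$_R$&1&1&1&0&0&0&0\\
\hline
\end{tabular}
\end{center}
The most general leading superpotential of the leptons is
\be\label{wl}
w_l=\sum_{k=0}^2\frac{y_k}{\Lambda}\,e^c_k(l\varphi)_k\,h_d
+\sum_{i=1}^3\left[\frac{y^\nu_i}{\Lambda}\,\nu^c_i(l\rho_i)_0\,h_u+\frac{x_i}{2}\,\sigma_i\nu^c_i\nu^c_i\right].
\ee
Assume for the moment that all flavon VEVs are non-zero and that
\be\label{align}
\langle\varphi\rangle\propto(1,0,0),\qquad
P_0\langle\rho_i\rangle=r_i\,(U^*_{ei},U^*_{\mu i},U^*_{\tau i}).
\ee
The charged leptons are then diagonal, and the see-saw formula gives
\be
m_\nu=U^*{\rm diag}(m_i)\,U^\dagger,\qquad
m_i=-\frac{(y_i^\nu r_iv_u)^2}{x_i\langle\sigma_i\rangle\Lambda^2}.
\ee
The couplings enter only the complex masses. On the open set where the masses have the required ordering, the mixing matrix is $U$.

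\section{The Vacuum Alignment}

We must now derive eq.~(\ref{align}). As in ref.~\cite{af} we use driving fields of R-charge 2, in which the superpotential is linear. We impose $2N$ conditions $f_A=0$. Each $f_A$ is a singlet $(ab)_k$ of two flavons, or the cubic invariant
\be
(aaa)=a_1^3+a_2^3+a_3^3-3a_1a_2a_3 .
\ee
For each condition we introduce a singlet driving field $D_A$ with the quantum numbers opposite to those of $f_A$. The $Z_6$ charges fix the flavons to which $D_A$ couples, and A4 allows a single contraction of them. The leading term is therefore $g_AD_Af_A$, and $g_A$ drops out of the equation $\partial w/\partial D_A=0$.

\medskip\noindent
a) \emph{The starting directions.} We impose
\be\label{seed}
(\varphi\varphi)_1=(\varphi\varphi)_2=0,\quad
(\chi_1\varphi)_0=(\chi_1\chi_1\chi_1)=0,\quad
(\varphi'\chi_1)_0=(\varphi'\chi_1)_1=0 .
\ee
The first two conics meet in the four simple points $(1,0,0)$ and $(-1,2\omega^k,2\omega^{2k})$, which form one A4 orbit. For $\varphi\propto(1,0,0)$ the second pair has the three simple solutions $(0,1,-\omega^k)$. These are permuted by the $Z_3$ that leaves $\varphi$ invariant. The last pair is linear in $\varphi'$. Up to A4 the only solution with non-zero fields is thus
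\be
\varphi\propto(1,0,0),\qquad\chi_1\propto(0,1,-1),\qquad\varphi'\propto(1,1,1).
\ee
The directions of $\varphi$ and $\varphi'$ are those of the tri-bimaximal model.

\medskip\noindent
b) \emph{The elementary step.} Given aligned flavons $a$ and $b$, we can add a flavon $\chi$ with two conditions,
\be\label{step}
(\chi a)_j=(\chi b)_k=0\quad\Longrightarrow\quad\chi\propto P_ja\times P_kb ,
\ee
provided the cross product is not zero. With $a=b=\varphi$ we obtain $(0,1,0)$ and $(0,0,1)$. Define $a\circ b=P_0a\times P_0b=-P_0(a\times b)$. Then
\be
(a\circ b)\circ(c\circ d)=(a\times b)\times(c\times d).
\ee
If directions are viewed as points of the projective plane, this is the intersection of the lines $ab$ and $cd$. Any construction with a straightedge can therefore be carried out by adding flavons.

\medskip\noindent
c) \emph{Arithmetic.} We now apply von Staudt's classical construction of sums and products \cite{staudt}. Write $(x,y)$ for the direction $(x,y,1)$ and represent a number $x$ by $[x]=(x,0)$. We already have the points $(0,0)$ and $(1,1)$ and the points at infinity of the two coordinate axes. So we can draw the axes, the diagonal $y=x$, the line at infinity, and the horizontal and vertical lines through any available finite point. Passing through the diagonal, we can go from $[a]$ and $[b]$ to $(a,b)$ and back.

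The line through $(0,0)$ and $(1,a)$ meets the line at infinity in $(1,a,0)$. Joining this point to $(0,b)$ gives the line $y=ax+b$. Its intersection with the vertical through $[c]$ yields $[ac+b]$. None of these steps degenerates, whatever the complex values of $a,b,c$. For $a\ne0$ the intersection with the $x$ axis yields $[-b/a]$. Starting from $[0]$ and $[1]$ we thus reach every rational number.

Let $\xi$ be an irrational algebraic number with minimal polynomial $\Pi$. Add a flavon $\psi$ with the single condition $(\psi\varphi)_1=0$. Near $[\xi]$ this means $\psi\propto[x]$ with $x$ free. Repeated use of $ac+b$ gives a flavon $\psi'\propto[\Pi(x)]$. We then impose one further condition,
\be
(\psi'\varphi)_0=0\quad\Longleftrightarrow\quad\Pi(x)=0 .
\ee
There are again two conditions per flavon, and $x=\xi$ is a solution. In this way we obtain every direction with algebraic components, in particular those of eq.~(\ref{align}).

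The solution is simple, in the sense that the Jacobian with respect to the $2N$ projective coordinates is invertible. Indeed the starting directions are simple, each step (\ref{step}) determines the variation of the new direction from the earlier ones, and $\Pi'(\xi)\ne0$.

\medskip\noindent
d) \emph{The sizes of the VEVs.} We add $N+3$ driving fields $X_a$, invariant under the flavour group. The complete leading driving superpotential is
\be
w_d=\sum_Ag_AD_Af_A+\sum_aX_a\left(\frac{I_a}{\Lambda^4}-M_a^2\right),
\ee
where a factor $1/\Lambda$ is understood for the cubic $f_A$. Here $I_a$ is the general flavon invariant of lowest positive degree. It is a combination of the sextic invariants of each single triplet and of the products $\sigma_i^3\sigma_j^3$.

In the real basis of A4, three of the sextic invariants are
\be
(x^2+y^2+z^2)^3,\qquad(xyz)^2,\qquad(x^2-y^2)(y^2-z^2)(z^2-x^2).
\ee
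The first two vanish together only along the cyclic permutations of $(0,1,\pm i)$, where the third does not. So some sextic invariant is non-zero on every direction. Write $\Phi_b=t_b\hat\Phi_b$, with $\hat\Phi_b$ the aligned directions. The equations $\partial w/\partial X_a=0$ become
\be
\sum_bC_{ab}\,t_b^6+Q_a(\sigma_1^3,\sigma_2^3,\sigma_3^3)=M_a^2\Lambda^4 ,
\ee
where the matrix $C$ and the quadratic forms $Q_a$ range over all values as the couplings vary. If each equation contains only one field, a different one for each $a$, there is a simple solution with all VEVs non-zero. A simple solution persists on an open set of coefficients. Since the system is polynomial, one then exists for generic coefficients.

The $f_A$ are homogeneous in each flavon, so their derivatives with respect to the $t_b$ vanish at the solution. The full Jacobian is therefore square, block triangular and invertible. The F-terms of the flavons then force $D_A=X_a=0$. We have obtained an isolated SUSY vacuum, with all flavons and driving fields massive, in which eq.~(\ref{align}) holds.

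There are in general other vacua, for instance those given by the other roots of $\Pi$. If only rational directions are needed, no $\psi$ is introduced. In that case all the vacua in which no flavon vanishes have the same directions up to A4.

\section{Corrections from Higher Dimensional Operators}

Consider all superpotential operators with a given content of matter or driving fields. We ignore additional factors of $h_uh_d/\Lambda^2$. The $Z_{12}$ charge fixes the number of $\sigma$'s modulo 6. The diagonal subgroup of $Z_6^N$ then fixes the number of triplet flavons modulo 6. With the smallest numbers allowed, the individual $Z_6$ charges leave only the operators in $w_l$ and $w_d$. Every correction to them contains at least six more flavons. In the equations of the $X_a$, where $M_a^2\sim\epsilon^6\Lambda^2$ balances the sextic terms, the next terms have degree 12.

The only new structure is $(lh_u)(lh_u)$. It needs five $\sigma$'s and two triplets, so it contributes $O(\epsilon^7v_u^2/\Lambda)$ to $m_\nu$. The see-saw term is $O(\epsilon v_u^2/\Lambda)$.

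Now rescale the flavons by $\epsilon\Lambda$ and divide each F-term equation by its leading power of $\epsilon$. We obtain the system of section 7 plus terms of $O(\epsilon^6)$. Its Jacobian is invertible, so by the implicit function theorem the SUSY vacuum survives, with relative shifts of $O(\epsilon^6)$. For fixed couplings and non-degenerate masses, the mixing changes by the same order.

The K\"ahler potential does not move a SUSY vacuum, but it modifies the kinetic terms of the matter fields \cite{kahler}. The charges forbid all such terms with a single flavon. The first ones, such as $l^\dagger l\,\Phi_b^\dagger\Phi_b/\Lambda^2$, are of $O(\epsilon^2)$. This completes the proof of Result 2. For $\epsilon<0.05$, the range required in ref.~\cite{alt}, the parameter that controls the corrections drops from $0.05$ to $0.0025$.

\section{A Model within One Standard Deviation}

The general construction is not economical, and particular matrices can be reached in far fewer steps. We keep only $\nu^c_2$ and $\nu^c_3$, with $\sigma_2$ and $\sigma_3$, so that $m_1=0$. To the three triplets of eq.~(\ref{seed}) we add the eleven of Table~\ref{chain}. The model has $N=14$, with 28 fields $D_A$ and 16 fields $X_a$. Each line of the table is one application of eq.~(\ref{step}).

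\begin{table}[h]
\centering
\caption{The alignment of the model. Each flavon has zero product with the two vectors shown on its line.}\label{chain}
\medskip
\begin{tabular}{|c|l|l|c|}
\hline
flavon&first vector&second vector&direction\\
\hline
$\chi_2$&$P_0\varphi'=(1,1,1)$&$P_0\chi_1=(0,-1,1)$&$(2,-1,-1)$\\
$\chi_3$&$P_0\varphi=(1,0,0)$&$P_1\chi_2=(-1,2,-1)$&$(0,1,2)$\\
$\chi_4$&$P_0\varphi=(1,0,0)$&$P_0\chi_3=(0,2,1)$&$(0,1,-2)$\\
$\chi_5$&$P_0\chi_3=(0,2,1)$&$P_2\chi_4=(-2,1,0)$&$(1,2,-4)$\\
$\chi_6$&$P_2\chi_1=(-1,1,0)$&$P_1\chi_5=(2,1,-4)$&$(4,4,3)$\\
$\chi_7$&$P_2\chi_2=(-1,-1,2)$&$P_0\chi_3=(0,2,1)$&$(5,-1,2)$\\
$\chi_8$&$P_0\chi_1=(0,-1,1)$&$P_0\chi_7=(5,2,-1)$&$(1,-5,-5)$\\
$\chi_9$&$P_0\varphi'=(1,1,1)$&$P_0\chi_5=(1,-4,2)$&$(6,-1,-5)$\\
$\chi_{10}$&$P_1\chi_6=(4,4,3)$&$P_0\chi_8=(1,-5,-5)$&$(5,-23,24)$\\
$\rho_3$&$P_0\chi_6=(4,3,4)$&$P_0\chi_8=(1,-5,-5)$&$(5,24,-23)$\\
$\rho_2$&$P_0\chi_9=(6,-5,-1)$&$P_0\chi_{10}=(5,24,-23)$&$(139,133,169)$\\
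\hline
\end{tabular}
\end{table}

All the directions are rational, so the alignment with non-vanishing flavons is unique up to A4. The vectors $P_0\rho_2$ and $P_0\rho_3$ are orthogonal, since $695-3887+3192=0$. They are therefore the second and third columns of $U$:
\be
U_{\alpha2}=\frac{(139,169,133)}{\sqrt{65571}},\qquad
U_{\alpha3}=\frac{(5,-23,24)}{\sqrt{1130}} .
\ee
The matrix is real up to Majorana phases, so $\cos\delta=\pm1$. The entry $|U_{\mu2}|^2=0.4356$ exceeds $c_{12}^2c_{23}^2+s_{12}^2s_{23}^2s_{13}^2=0.3674$, which selects $\cos\delta=-1$. The leading order values, with their distances from Table~\ref{data}, are
\be\label{pred}
\begin{array}{ll}
s_{12}^2=\dfrac{19321}{65571}\cdot\dfrac{226}{221}=0.3013\qquad&(-0.4\sigma),\\[3mm]
s_{13}^2=5/226=0.02212&(-0.6\sigma),\\[1mm]
s_{23}^2=529/1105=0.4787&(+0.5\sigma),\\[1mm]
\delta=180^\circ&(-0.9\sigma).
\end{array}
\ee
Neglecting correlations, the four squared pulls add up to $1.5$. Any model subject to the gap (\ref{gap}), and any model with $|U_{e1}|^2=2/3$ such as those of refs.~\cite{kri,barger}, receives at least about 5 from the solar angle alone. We know of no earlier model that fixes all four parameters inside these $1\sigma$ ranges without a continuous parameter.

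The chain in Table~\ref{chain} was chosen with the data in view, so the agreement is not evidence for the model. Once chosen it cannot be adjusted, and it can be tested. At leading order it requires the first octant for $\theta_{23}$, no CP violation in oscillations, and normal ordering with $m_1=0$. The measured splittings then give $|m_2|\approx8.6$ meV and $|m_3|\approx50$ meV, so that $|m_{ee}|$ lies between about 1.4 and 3.6 meV.

\section{Extension to Quarks}

In ref.~\cite{alt} the lepton assignments, applied to quarks, give $V_{CKM}=1$ at leading order. Changing the group does not cure this. \emph{For no finite group can residual symmetries $G_u$ and $G_d$, one with a frame and the other non-scalar, be compatible with the observed $V_{CKM}$.} In other words they cannot fix even one row or column. The properties of $V\equiv V_{CKM}$ that we use are the following \cite{pdg}: no entry vanishes, the rows are not permutations of each other in modulus, and
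\be\label{ckm}
|V_{ud}|^2,\ |V_{cs}|^2>0.94,\qquad|V_{tb}|^2>0.99 .
\ee

If the second subgroup has an axis, Result 1 gives a row or a column with all squared moduli below $0.873$. This contradicts eq.~(\ref{ckm}). Otherwise both subgroups have frames, the situation studied in ref.~\cite{YD}, and we argue as follows.

A reducible group gives a vanishing entry. In a monomial group two frames of type I or II also give a vanishing entry. If just one frame is of type III, some row or column is $(1/3,1/3,1/3)$. If both are, $|V_{jk}|$ depends only on $k-j$ modulo 3, and the rows are permutations of each other.

In the three remaining groups every element $K\ne1$ has $\re\tr K\le\sqrt3$. This follows from eq.~(\ref{traces}) and from the traces of $F$ and of the elements of $B$. The two frames differ, so there are $A\in G_u$ and $A'\in G_d$ that do not commute. Take $A$ diagonal and $A'=V{\rm diag}(a'_j)V^\dagger$. Then $|A'_{ii}|\ge2|V_{ii}|^2-1$. For $K=AA'A^{-1}A'^{-1}\ne1$ we find
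\be
6-2\,\re\tr K=\sum_{i\ne j}|A_{ii}-A_{jj}|^2|A'_{ij}|^2
\le4\Big(3-\sum_i|A'_{ii}|^2\Big)<2 ,
\ee
where eq.~(\ref{ckm}) was used in the last step. Hence $\re\tr K>2$, a contradiction.

On the other hand, Result 2 carries over to quarks. Let $V$ be any unitary matrix with algebraic entries. By section 7 we can add three triplets $\kappa_i$ with $P_0\langle\kappa_i\rangle\propto(V^*_{ui},V^*_{ci},V^*_{ti})$. The quark doublets $q$ form an A4 triplet with no $Z_6$ or $Z_{12}$ charge. The $u^c_k$ transform as the $e^c_k$, but are neutral under $Z_{12}$. The $d^c_i$ are A4 invariants with charge $-1$ under the $Z_6$ of $\kappa_i$. All have R-charge 1. The leading terms are
\be
w_q=\sum_{k=0}^2\frac{y^u_k}{\Lambda}\,u^c_k(q\varphi)_k\,h_u+\sum_{i=1}^3\frac{y^d_i}{\Lambda}\,d^c_i(q\kappa_i)_0\,h_d .
\ee
The up quarks are diagonal, and the down mass eigenstates are the components of $V^\dagger q$. Hence $V_{CKM}=V$, with six free masses. The counting of section 8 is unchanged. Any pair of lepton and quark mixing matrices with algebraic moduli is thus obtained in a single A4 model.

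\section{Conclusion}

The A4 model of tri-bimaximal mixing has two properties: the mixing is tied to residual symmetries, and it does not depend on the couplings. For the first we have listed the columns that any finite group can fix. None places the solar angle between $s_{12}^2=0.283$ and $0.318$, where the JUNO value lies, and none fits the quarks. For the second we have shown that the possible matrices are exactly those with algebraic moduli. A4 produces all of them, with corrections of second order. The example of section 9 restores, for all four parameters, the $1\sigma$ agreement that tri-bimaximal mixing had in 2007.

These statements hold at tree level, in the SUSY limit and at the scale of flavour breaking. We have not included the running to low energy, explained the mass hierarchies or constructed a Grand Unified version, and the flavon sector is large. Moreover, algebraic matrices are dense, so any future data can be matched by some model of this class. Independence of the couplings therefore cannot by itself select a theory of mixing. Such a selection has to rest on the economy of the field content, or on a principle that determines it.

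\begin{thebibliography}{99}
\bibitem{juno} JUNO Collaboration, arXiv:2511.14593, and the 2026 update with 207.2 live days, as quoted in \cite{KK}.
\bibitem{KK} S.~K.~Kang and R.~Kumar, arXiv:2611.41339.
\bibitem{nufit} I.~Esteban et al., arXiv:2410.05380 and arXiv:2601.09791; NuFIT 6.1, with Super-Kamiokande atmospheric data.
\bibitem{hps} P.~F.~Harrison, D.~H.~Perkins and W.~G.~Scott, hep-ph/0202074.
\bibitem{alt} G.~Altarelli, \emph{Lectures on Models of Neutrino Masses and Mixings}, RM3-TH/07-17 (2007).
\bibitem{ma} E.~Ma and G.~Rajasekaran, hep-ph/0106291.
\bibitem{af} G.~Altarelli and F.~Feruglio, hep-ph/0504165 and hep-ph/0512103.
\bibitem{lam} C.~S.~Lam, arXiv:0708.3665 and arXiv:1208.5527.
\bibitem{KL} S.~F.~King and C.~Luhn, arXiv:1301.1340.
\bibitem{FG} R.~M.~Fonseca and W.~Grimus, arXiv:1405.3678.
\bibitem{YD} C.-Y.~Yao and G.-J.~Ding, arXiv:1505.03798.
\bibitem{LL} L.~Lavoura and P.~O.~Ludl, arXiv:1401.5036.
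\bibitem{scans} S.~F.~King and P.~O.~Ludl, arXiv:1605.01683; C.-Y.~Yao and G.-J.~Ding, arXiv:1606.05610.
\bibitem{HS} D.~Hernandez and A.~Yu.~Smirnov, arXiv:1204.0445 and arXiv:1212.2149.
\bibitem{groups} R.~de~Adelhart~Toorop, F.~Feruglio and C.~Hagedorn, arXiv:1112.1340; C.~Hagedorn, A.~Meroni and L.~Vitale, arXiv:1307.5308.
\bibitem{JP} A.~S.~Joshipura and K.~M.~Patel, arXiv:1610.07903.
\bibitem{DGKP} D.~Dutta, S.~Goswami, M.~Kashav and K.~M.~Patel, arXiv:2601.18397.
\bibitem{CK} M.-C.~Chen and S.~F.~King, arXiv:0903.0125.
\bibitem{AKLS} S.~Antusch, S.~F.~King, C.~Luhn and M.~Spinrath, arXiv:1103.5930 and arXiv:1108.4278.
\bibitem{csd} S.~F.~King, arXiv:1304.6264 and arXiv:1305.4846; F.~Bj\"orkeroth and S.~F.~King, arXiv:1412.6996.
\bibitem{SLDK} E.-H.~Shang, J.-N.~Lu, G.-J.~Ding and S.~F.~King, arXiv:2601.09598.
\bibitem{kri} R.~Krishnan, arXiv:1901.01205 and arXiv:2309.11542.
\bibitem{barger} V.~Barger, arXiv:2608.08394.
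\bibitem{MBD} G.~A.~Miller, H.~F.~Blichfeldt and L.~E.~Dickson, \emph{Theory and Applications of Finite Groups}, Wiley (1916).
\bibitem{hesse} G.~C.~Shephard and J.~A.~Todd, Canad.\ J.\ Math.\ 6 (1954) 274; M.~Artebani and I.~Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign.\ Math.\ 55 (2009) 235.
\bibitem{atlas} J.~H.~Conway et al., \emph{Atlas of Finite Groups}, Oxford University Press (1985).
\bibitem{elkies} N.~D.~Elkies, \emph{The Klein quartic in number theory}, in \emph{The Eightfold Way}, Cambridge University Press (1999).
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer (1998).
\bibitem{staudt} See J.~Richter-Gebert, \emph{Perspectives on Projective Geometry}, Springer (2011). The same construction underlies the universality theorem of N.~E.~Mn\"ev, Lecture Notes in Math.\ 1346 (1988) 527.
\bibitem{kahler} M.-C.~Chen, M.~Fallbacher, M.~Ratz and C.~Staudt, arXiv:1208.2947.
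\bibitem{pdg} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D 110 (2024) 030001.
\end{thebibliography}

\end{document}
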